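\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hM}{\hat M}
\newcommand{\hV}{\hat V}
\newcommand{\uL}{\underline{L}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}

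\title[Splitting under the null energy condition]{Splitting of closed universes under the null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Null energy condition; Splitting theorem; Singularity theorem; Marginally outer trapped surface; Foliation.}

\begin{document}

\begin{abstract}
A closed universe obeying the null energy condition can be null geodesically complete, as de Sitter space shows. We prove that if a finite cover of the Cauchy hypersurface has positive first Betti number, then null completeness forces the universal cover to be a warped product with a Minkowski factor, or a twisted warped product with a two-dimensional Lorentzian factor. No trapped surface and no sign of the expansion is assumed. In four dimensions we deduce that the spacetime is flat unless its Cauchy hypersurface is covered by $S^3$ or $S^1\times S^2$.
\end{abstract}

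\maketitle

\section{Introduction}

A \emph{closed universe} is a globally hyperbolic spacetime $(M^{n+2},g)$ with a compact Cauchy hypersurface $V$. Bartnik \cite{Bar} conjectured that a timelike complete closed universe with non-negative timelike Ricci curvature is a static product, and proofs have recently been given, see \cite{MOT,Alt}. This curvature condition fails in the presence of a positive cosmological constant. The \emph{null energy condition} (NEC),
\[\Ric(X,X)\geq 0\quad\text{for all null vectors }X,\]
does not see the cosmological constant, and it is the condition in the singularity theorem of Penrose \cite{Pen}. That theorem needs a trapped surface, and its cosmological versions obtain one from a hypothesis on the second fundamental form of $V$. Galloway--Ling \cite{GL18} showed in four dimensions that if $V$ expands in all directions, then $V$ is a spherical space or $M$ is past null incomplete. Ling--Rossdeutscher--Simon--Steinbauer \cite{LRSS} relaxed the expansion hypothesis and studied the borderline cases.

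On the side of rigidity, Galloway \cite{Gal00} proved that in a null complete spacetime obeying the NEC every null line lies in a totally geodesic null hypersurface. Galloway--Ling \cite{GL25} obtained a foliation by such hypersurfaces, provided that $V$ contains a non-separating marginally outer trapped surface (MOTS). In three dimensions and under the dominant energy condition, Galloway--Ling--Ohanyan \cite{GLO} showed that a foliation of this kind forces flatness. They observed that this fails in higher dimensions, because of the Nariai spacetime $dS_2\times S^n$.

These results suggest a question in which nothing is assumed about a particular hypersurface:
\begin{center}
Which closed universes with infinite fundamental group\\ obey the NEC and are null geodesically complete?
\end{center}
For a static product the answer is the Cheeger--Gromoll splitting theorem \cite{CG}. For $M=M_0\times S^1$ the NEC is Bartnik's curvature condition on $M_0$, so the question shares the main obstacle of his conjecture, which is the possible presence of horizons. In this paper we answer it in four dimensions, and in all dimensions when a finite cover of $V$ has positive first Betti number.

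\subsection*{Main results}

Our first result holds in every dimension.

\begin{thm}\label{thm:main}
Let $n\geq1$ and let $(M^{n+2},g)$ be a null geodesically complete closed universe obeying the NEC. Suppose that a finite cover of $V$ has positive first Betti number. Then $\pi_1(V)$ contains $\Z^k$ with finite index for some $1\leq k\leq n+1$, and there are a compact, simply connected Riemannian manifold $(K,h)$ of dimension $n+1-k$ and a smooth function $f>0$ on $K$ with the following properties.
\begin{enumerate}[(i)]
\item If $k\geq2$, the universal cover of $M$ is isometric to
\[\big(\R^{1,k}\times K,\ f^2g_0+h\big),\]
where $g_0$ is the Minkowski metric.
\item If $k=1$, the universal cover of $M$ is isometric to $B\times K$ with the metric
\begin{equation}\label{eq:twisted}
f^2g_B+h_{ij}(dy^i+\Xi^i\vartheta)(dy^j+\Xi^j\vartheta).
\end{equation}
Here $(B,g_B)$ is a Lorentzian surface diffeomorphic to $\R^2$, $\vartheta$ is a primitive of its area form, and $\Xi$ is a Killing field of $(K,h)$ with $\Xi f=0$.
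\end{enumerate}
In particular, if $V$ is aspherical, then $M$ is flat.
\end{thm}

\begin{remark}
The warping cannot be removed. If $K$ is a round sphere of dimension at least two and $f$ is $C^2$-close to $1$, then the quotient of the metric in (i) by a lattice of spatial translations satisfies all hypotheses. In (ii) one may take $f=1$, $\Xi=0$, a small round sphere $K$, and for $B$ the universal cover of any null complete two-dimensional closed universe with bounded curvature. The rotating Nariai spacetimes have $\Xi\neq0$. We do not treat infinite groups all of whose finite index subgroups have first Betti number zero. These occur only if $n\geq3$.
\end{remark}

We describe the proof. We call a closed, connected, achronal, totally geodesic null hypersurface a \emph{wall}. A null line in an infinite cyclic cover of $M$ gives a wall, but its intersection with a Cauchy hypersurface need not be compact. If it is not, its translates accumulate on a wall of $M$ itself, whose intersection with $V$ carries a cohomology class of $V$. The main step, Proposition \ref{prop:separating}, is that such a wall cannot separate $V$. To show this we foliate a neighbourhood of an outermost one by hypersurfaces on which the null expansion has a sign. We then tilt these hypersurfaces in the direction of the cohomology class and use them as barriers for past light cones.

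This yields a non-separating MOTS in a finite cover, and with it a foliation by walls. On each wall the transversal expansion of a cross-section is given by a linear elliptic operator, which produces a second foliation by walls. The two foliations put the metric in the form \eqref{eq:twisted}. The NEC then becomes a curvature-dimension condition on the cross-sections, and a splitting theorem of Wylie \cite{Wyl} applies.

In four dimensions the topological hypothesis can be dropped.

\begin{thm}\label{thm:four}
Let $(M^4,g)$ be a null geodesically complete closed universe obeying the NEC. Then one of the following holds.
\begin{enumerate}[(i)]
\item $V$ is covered by $S^3$.
\item $V$ is finitely covered by $S^1\times S^2$, and the universal cover of $M$ has the form \eqref{eq:twisted} with $K$ diffeomorphic to $S^2$.
\item $M$ is a quotient of Minkowski space, and $V$ is finitely covered by $T^3$.
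\end{enumerate}
If $\Ric=\Lambda g$ in case (ii), then $\Lambda>0$ and $B$ has constant non-negative curvature.
\end{thm}

\begin{remark}
Thus every non-flat closed universe on $T^3$ obeying the NEC is null incomplete, whatever its matter content and cosmological constant. The Einstein metrics in (ii) are locally vacuum near-horizon geometries, for whose classification we refer to \cite{KL,DL}.
\end{remark}

\section{Basic notions of causal geometry}\label{sec:basic}

\subsection*{Cauchy hypersurfaces and null expansion}

Throughout, $M$ is a smooth, connected, null geodesically complete closed universe obeying the NEC. We write $g=\ip{\cdot}{\cdot}$ and denote its connection by $D$. For causality theory we refer to \cite{ONe}. By \cite{BS05} we have $M=\R\times V$, where $\partial_t$ is timelike and the slices $V_t$ are spacelike Cauchy hypersurfaces. We identify $V$ with $V_0$.

Every connected covering $\hM=\R\times\hV$ is globally hyperbolic, null complete and obeys the NEC. We allow $\hM=M$. Since $V$ is compact, causal curves in $\{|t|\leq T\}$ project to curves in $\hV$ whose length is bounded in terms of $T$. We refer to this as \emph{finite propagation}. If $A$ is a closed subset of a slice, then $J^\pm(A)$ is closed.

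Let $\nn$ be the future unit normal of $\hV$ and $\II$ its second fundamental form. For a hypersurface $S\subset\hV$ with unit normal $\nu$ and mean curvature $H$ we put
\[\ell=\nn+\nu,\qquad \chi(X,Y)=\ip{D_X\ell}{Y},\qquad\theta=\tr_S\chi=H+\tr_S\II .\]
A compact $S$ with $\theta=0$ is a \emph{MOTS}. Reversing both $\nu$ and the time orientation replaces $\theta$ by $-\theta$. We call this \emph{time reversal}. If $d\Phi\neq0$, we write $\theta_\Phi$ for the null expansion of the level sets of $\Phi$, with $\nu$ in the direction of $\nabla\Phi$.

\begin{lemma}\label{lem:tilt}
Let $r$ and $\xi$ be smooth functions on an open subset of $\hV$, with $dr\neq0$. Let $p=p(r)>0$, $\Psi'=1/p$ and $\Phi=\Psi(r)-\xi$. If $p$ is small, then $d\Phi\neq0$ and
\begin{equation}\label{eq:tilt}
\theta_\Phi=\theta_r+\frac{p}{|\nabla r|}\Big(\cL_r\xi-p'|\nabla^r\xi|^2\Big)+O(p^2).
\end{equation}
Here $\cL_r=-\Delta_r+Y_r$, where $\nabla^r$ and $\Delta_r$ are the gradient and Laplacian of the level sets of $r$, and $Y_r$ is a vector field tangent to them that does not depend on $\xi$ or $p$. For fixed $r$, the smallness and the error term are locally controlled by bounds on $|p'|$, $|\nabla\xi|$ and $|\nabla^2\xi|$.
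\end{lemma}

\begin{proof}
Put $\beta=p\,d\Phi=dr-p\,d\xi$ and $\Pi=\ker\beta$. We have
$p\nabla^2\Phi=\nabla^2r-p\nabla^2\xi-p^{-1}p'\,dr\otimes dr$, and $dr=p\,d\xi$ on $\Pi$. Hence
\[\theta_\Phi=|\beta|^{-1}\tr_\Pi\big(\nabla^2r-p\nabla^2\xi-pp'\,d\xi\otimes d\xi\big)+\tr_\Pi\II .\]
The right hand side is a smooth function of $p$, $p'$, $\nabla\xi$ and $\nabla^2\xi$, regarded as independent variables. We expand it at $p=0$. The variation of $|\beta|^{-1}$ contributes $pH\nu(\xi)/|\nabla r|$. The trace of $\nabla^2\xi$ over a level set of $r$ is $\Delta_r\xi+H\nu(\xi)$, so the normal derivatives cancel. The variation of $\Pi$ is linear in $\nabla^r\xi$ and gives the term $Y_r\xi$.
\end{proof}

The next lemma is well known, cf.\ \cite{AMS,Gal08}.

\begin{lemma}\label{lem:local}
A connected MOTS $S$ has a neighbourhood with a smooth foliation by graphs $S_r$, where $S_0=S$ and $r$ increases in the direction $\nu$, such that on each leaf $\theta$ does not change sign.
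\end{lemma}

\begin{proof}
Let $\theta[\psi]$ be the null expansion of the normal graph of $\psi$. Its linearisation has a real, simple principal eigenvalue $\lambda$. The corresponding eigenfunctions $\phi$ and $\phi^*$ of this operator and its adjoint are positive \cite[Sec.~4]{AMS}. If $\lambda\neq0$, take the graphs of $r\phi$. If $\lambda=0$, the map $(\psi,c)\mapsto(\theta[\psi]-c,\int\psi)$ has an invertible derivative at $(0,0)$. The preimages of $(0,r)$ are graphs of constant null expansion whose velocity at $r=0$ is a positive multiple of $\phi$.
\end{proof}

\subsection*{Walls}

\begin{defn}
A \emph{wall} in $\hM$ is a smooth, embedded, connected, achronal, totally geodesic null hypersurface $N$ which is closed as a subset. Its \emph{section} is the connected hypersurface $S=N\cap\hV$, with $\nu$ chosen such that $\ell$ is tangent to $N$.
\end{defn}

A section has $\chi=0$, and $\nu$ points into $I^-(N)$. A \emph{null line} is an achronal inextendible null geodesic. We use Galloway's null splitting theorem in the following form, see \cite[Thm.~IV.1, Rem.~IV.2]{Gal00} and \cite[Rem.~2.2]{GS}.

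\begin{thm}[Galloway]\label{thm:galloway}
Every null line $\eta$ in $\hM$ lies in a wall $N\subset\partial I^+(\eta)\cap\partial I^-(\eta)$.
\end{thm}

\begin{lemma}\label{lem:walls}
\begin{enumerate}[(i)]
\item Two walls with a common generator coincide.
\item Let $N_i$ be walls whose sections $S_i$ meet a fixed compact set. Then there are a subsequence and a wall $N$ such that each compact subset of $N$ is a smooth limit of subsets of $N_i$. If the section $S$ of $N$ is compact, then for large $i$ the whole of $S_i$ is a graph over $S$ which tends to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near each of its points, a wall is the image under the exponential map of the orthogonal complement of the generator. This gives (i) by connectedness.

For (ii), generators through the compact set subconverge to a null line. Let $N$ be its wall. By the same description, $N_i$ contains a sheet converging to $N$ near one point. Continuing along chains of small neighbourhoods, this holds near every point of $N$. These sheets fit together, because $N_i$ meets each $t$-line at most once. If $S$ is compact, the resulting graph over $S$ is a component of the connected set $S_i$.
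\end{proof}

\subsection*{Past sets as barriers}

For a point $q$ with $t(q)>0$ and a future inextendible causal curve $\gamma$ we put
\[Z(q)=J^-(q)\cap\hV,\qquad Z(\gamma)=\overline{I^-(\gamma)}\cap\hV .\]
The set $Z(q)$ is compact.

\begin{lemma}\label{lem:touch}
Let $\Phi$ be smooth near $z\in\hV$, with $d\Phi\neq0$.
\begin{enumerate}[(i)]
\item For every $\epsilon>0$ there is $T>0$, independent of $\Phi$ and $z$, with the following property. If $t(q)\geq T$ and $\Phi|_{Z(q)}$ has a local minimum at $z$, then $\theta_\Phi(z)>-\epsilon$.
\item If $\Phi|_{Z(\gamma)}$ has a local minimum at $z$, then the future null geodesic from $z$ in the direction $\ell$ stays in $\overline{I^-(\gamma)}$ and has no focal point of the level set. In particular $\theta_\Phi(z)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be $I^-(q)$ or $I^-(\gamma)$, and let $O$ be the part of $\{\Phi\leq\Phi(z)\}$ in a small neighbourhood of $z$. Since $P$ is open and $d\Phi\neq0$, we have $O\cap P=\emptyset$. Hence $I^+(O)\cap\overline P=\emptyset$.

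There is a causal curve in $\overline P$ which starts at $z$ and ends at $q$, respectively is future inextendible. In the second case it is a limit of curves from points near $z$ to far points of $\gamma$. It avoids $I^+(O)$, so it is a null geodesic normal to the level set, without focal points in its interior \cite[Ch.~10, Thm.~51]{ONe}. Its direction is $\ell$, since the direction $\nn-\nu$ enters $I^+(O)$ at once.

By Raychaudhuri's equation, $\theta_\Phi(z)\leq-\epsilon$ gives a focal point within affine distance $n/\epsilon$. By null completeness and the compactness of $V$, the function $t$ is bounded on all geodesic segments of this length with initial vector of the form $\nn+\nu$. Both claims follow.
\end{proof}

\subsection*{Persistence}

Let $S$ be a compact connected hypersurface which divides $\hV$ into closed sides $\Omega$ and $\Omega'$, with $\nu$ pointing into $\Omega'$.

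\begin{defn}
We say that $S$ \emph{persists to the future} if $J^+(\Omega)$ contains no slice $\hV_T$, and that it \emph{persists to the past} if $J^-(\Omega')$ contains no slice.
\end{defn}

The following is a variant of the rigid one-sided Penrose theorem of \cite[Thm.~7.1]{EGP} and \cite{GL25}. We need it also for compact $\Omega'$.

\begin{lemma}\label{lem:persist}
\begin{enumerate}[(i)]
\item If $\Omega'$ is non-compact, then $S$ persists to the future.
\item If $S$ persists to the future and $\theta\leq0$, then all future null geodesics from $S$ in the direction $\ell$ avoid $I^+(\Omega)$, and $\chi=0$ along them.
\item $S$ is the section of a wall $N$ if and only if it persists in both directions and $\theta$ does not change sign. In this case $N\cap I^+(\Omega)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $J^+(\Omega)\supset\hV_T$. The $t$-line from any point of $\Omega'$ then meets $\partial J^+(\Omega)$ at a point of the compact set $J^+(S)\cap\{t\leq T\}$. So $\Omega'$ is compact.

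(ii) Every slice $\hV_T$ with $T>0$ meets $\partial J^+(\Omega)$. Hence it is reached by a null geodesic which starts on $S$ in the direction $\ell$ and avoids $I^+(\Omega)$. In the limit we obtain a future inextendible geodesic $\gamma$ with these properties. Then $Z=Z(\gamma)$ lies in $\Omega'$ and $C=Z\cap S$ is non-empty. We claim that $C=S$.

Otherwise let $r$ be the signed distance from $S$. Solving a Dirichlet problem on the complement of a small ball, we find $\psi\in C^\infty(S)$ with $\cL_0\psi<0$ on $C$. Extend $\psi$ constantly along the normals. Let $z_\epsilon$ minimise $\Phi=r-\epsilon\psi$ over the part of $Z$ in a fixed closed collar of $S$. Then
\[0\leq r(z_\epsilon)\leq\epsilon\big(\psi(z_\epsilon)-\max_C\psi\big).\]
Along a sequence $\epsilon\to0$ we therefore have $z_\epsilon\to z\in C$ and $r(z_\epsilon)=o(\epsilon)$. Since $\theta\leq0$ on $S$, formula \eqref{eq:tilt} with $p=\epsilon$ gives
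$\theta_\Phi(z_\epsilon)\leq\epsilon\cL_0\psi(z)+o(\epsilon)<0$. This contradicts Lemma \ref{lem:touch}(ii).

So $C=S$, and we can apply Lemma \ref{lem:touch}(ii) to $r$ at every point of $S$. The geodesics stay in $\overline{I^-(\gamma)}$, which is disjoint from $I^+(\Omega)$, and they have no focal points. Their expansion is thus non-negative, non-increasing and initially non-positive. So it vanishes, and Raychaudhuri's equation gives $\chi=0$.

(iii) Let $S$ be the section of $N$. The sets $N\cap\hV_t$ form an isotopy, so $N$ separates $\hM$. Future timelike curves can cross $N$ only towards the side containing $\Omega$. Hence $N$ avoids $I^+(\Omega)$ and likewise $I^-(\Omega')$, and $S$ persists in both directions.

Conversely, (ii) or its time reversal gives $\theta=0$, and then both apply. The complete geodesics in the direction $\ell$ form a properly immersed, totally geodesic null hypersurface $N$, which avoids $I^+(\Omega)$ and $I^-(\Omega')$. Suppose that $q\in I^+(q')$ for some $q,q'\in N$. Moving these points along their generators, we may assume $t(q')<0<t(q)$. A timelike curve from $q'$ to $q$ meets $\Omega$ or $\Omega'$, which is impossible. So $N$ is achronal. Two generators cannot meet, as this would give a causal curve in $N$ with a corner. Thus $N$ is a wall.
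\end{proof}

\begin{remark}
Lemma \ref{lem:touch}(ii) and Lemma \ref{lem:persist} do not use that $t$ is lifted from $M$. They hold for every spacelike Cauchy hypersurface of $\hM$, since each is a slice of a splitting as above \cite{BS06}.
\end{remark}

\section{Tilted barriers}\label{sec:barriers}

In this section $U=S\times[-r_1,r_1]\subset V$ is a collar of a compact connected hypersurface $S$, with second coordinate $r$. We assume
\[\theta_r\leq0\quad\text{for }r\geq0 .\]
Let $\alpha$ be a closed one-form on $V$ which is not exact on $S$, and let $x$ be a primitive of $\alpha$ on the universal cover $\tilde V$. Our barriers are functions on the preimage of $U$ in $\tilde V$ whose differentials descend to $U$. As in periodic homogenisation, we first correct $x$ by solving a cell problem.

\begin{lemma}\label{lem:cell}
For $(r,c)$ near $(0,0)$ there are numbers $m(r,c)$ and functions $\zeta(r,c,\cdot)$ on $S$, smooth in all variables, such that $\xi=x+\zeta$ satisfies
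\begin{equation}\label{eq:cell}
\cL_r\xi-c|\nabla^r\xi|^2=m(r,c)\quad\text{on }S\times\{r\}.
\end{equation}
Moreover $\partial_cm(0,0)<0$.
\end{lemma}

\begin{proof}
Fix $a\in(0,1)$ and let $\zeta$ range over the functions in $C^{2,a}(S)$ with mean zero. The operator $(\zeta,m)\mapsto\cL_0\zeta-m$ has index zero. By the maximum principle it is injective, so it is an isomorphism onto $C^{0,a}(S)$. This solves \eqref{eq:cell} at $(0,0)$. The implicit function theorem and elliptic regularity give the smooth family.

Differentiating at $(0,0)$ yields $\cL_0\partial_c\zeta=|\nabla^0\xi|^2+\partial_cm$. If $\partial_cm\geq0$, then $\partial_c\zeta$ is constant by the strong maximum principle. Then $\nabla^0\xi=0$, which means that $\alpha$ is exact on $S$.
\end{proof}

Replacing $\alpha$ by $-\alpha$ replaces $m(r,c)$ by $-m(r,-c)$. This freedom is what makes the next statement true.

\begin{prop}\label{prop:barrier}
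After possibly replacing $\alpha$ by $-\alpha$, there are $\rho\in(0,r_1)$ and $C>0$ with the following property. For every $R>0$ there are $r'\in(\rho,r_1)$, an increasing function $\Psi$ with $\Psi(r')-\Psi(\rho)\geq R$, and a function $\zeta$ on $U$ with $|\zeta|\leq C$, such that
\[\Phi=\Psi(r)-x-\zeta\]
is smooth near $\{0\leq r\leq r'\}$ and satisfies $d\Phi\neq0$ and $\theta_\Phi<0$ on this set.
\end{prop}

\begin{proof}
For a positive function $p(r)$ with small derivative we take $\Psi'=1/p$ and $\zeta=\zeta(r,p'(r),\cdot)$. This $\zeta$ is bounded independently of $p$. By \eqref{eq:tilt} and \eqref{eq:cell}, if $p$ is small and $r\geq0$ is small, then $d\Phi\neq0$ and
\begin{equation}\label{eq:basic}
\theta_\Phi\leq\frac{p}{|\nabla r|}\,m(r,p')+C_1p^2 .
\end{equation}
The constant $C_1$ and the required smallness of $p$ depend only on bounds for $p'$, $p''$ and $p'''$.

Suppose first that $m(0,0)\neq0$. We may assume that $m(r,0)<0$ on an interval $[0,r_2]$. Take $\rho=r_2/2$, $r'=r_2$, and for $p$ a sufficiently small constant.

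Now let $m(0,0)=0$. By Lemma \ref{lem:cell} there is a smooth function $c(r)$ near $0$ with $c(0)=0$ and $m(r,c(r))=0$. Moreover $m(r,c(r)+\epsilon)\leq-\mu\epsilon$ for some $\mu>0$ and all small $r,\epsilon\geq0$. We consider only functions with $p'=c+\epsilon$, where $\epsilon$ is a constant. For these $C_1$ is uniform. So there are $\delta,\epsilon_0,r_2>0$ such that on $[0,r_2]$
\begin{equation}\label{eq:criterion}
p'=c+\epsilon,\quad 0<\epsilon\leq\epsilon_0,\quad 0<p\leq\delta\epsilon
\qquad\Longrightarrow\qquad d\Phi\neq0,\quad\theta_\Phi<0 .
\end{equation}
We choose these constants so that they also work for $-\alpha$, for which $c$ becomes $-c$. Put
\[G(r)=\int_0^rc,\qquad b=\max_{[0,r_2]}|G| .\]
After decreasing $r_2$ we have $r_2\leq\delta/4$ and $b\leq\delta\epsilon_0/2$.

If $b=0$, then $p=\epsilon(\delta/2+r)$ satisfies \eqref{eq:criterion}. Take $\rho=r_2/2$, $r'=r_2$ and $\epsilon$ small.

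If $b>0$, choose the sign of $\alpha$ such that $G(r_*)=-b$ for some $r_*\in(0,r_2]$. Put
\[\epsilon=\frac{2b}{\delta},\qquad p=\frac b2+G+\epsilon r .\]
On $[0,r_2]$ we have $\epsilon r\leq b/2$. Hence $p\leq2b=\delta\epsilon$, $p(0)>0$ and $p(r_*)\leq0$. Let $r_0$ be the first positive zero of $p$. Then \eqref{eq:criterion} applies on $[0,r_0)$. Since $p$ is Lipschitz, $\Psi(r)\to\infty$ as $r\to r_0$. Take $\rho=r_0/2$ and $r'$ close to $r_0$.
\end{proof}

\section{Foliation by walls}\label{sec:foliation}

We first restrict the topology of separating walls in $M$.

\begin{prop}\label{prop:separating}
Let $N\subset M$ be a wall whose section $S$ separates $V$. Then every closed one-form on $V$ is exact on $S$.
\end{prop}

\begin{proof}
Suppose that $\alpha$ is closed and not exact on $S$. By Lemma \ref{lem:walls}(ii), among all separating sections on which $\alpha$ is not exact there is one for which $\Omega$ has maximal volume. We call it $S$ again, and its wall $N$. Let $S_r$ be the foliation of Lemma \ref{lem:local}, with sides $\Omega_r$ and $\Omega_r'$.

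Let $r>0$. Since $\Omega_r'\subset\Omega'$, the leaf $S_r$ persists to the past. If $\theta\geq0$ on $S_r$, then $\theta=0$ by the time reversal of Lemma \ref{lem:persist}(ii). So $\theta_r\leq0$ for all $r\geq0$, and we are in the setting of Section \ref{sec:barriers}. Furthermore $S_r$ does not persist to the future. Otherwise it would be the section of a wall by Lemma \ref{lem:persist}(iii), contrary to maximality.

Let $\rho$ and $C$ be as in Proposition \ref{prop:barrier}, and choose $T_\rho$ with $J^+(\Omega_\rho)\supset V_{T_\rho}$. We pass to the universal cover and denote full preimages by a tilde. By finite propagation there is $C_2$ such that $|x(z)-x(z')|\leq C_2$ whenever $z,z'\in\tilde V$ lie in the causal past of a common point of $\tilde V_{T_\rho}$. Take $\Phi$ and $r'$ from Proposition \ref{prop:barrier} with $R>C_2+2C$. Since $d\Phi$ descends to $V$, there is $\epsilon>0$ with $\theta_\Phi\leq-\epsilon$ on $\{0\leq r\leq r'\}$.

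Choose $q\in\tilde N$ with $t(q)$ larger than $T_\rho$ and than the time $T$ of Lemma \ref{lem:touch}(i). The compact set $Z=Z(q)$ meets $\tilde S$. It avoids the interior of $\tilde\Omega$, because $N\cap I^+(\Omega)=\emptyset$. Let $z$ minimise $\Phi$ over $Z\cap\{0\leq r\leq r'\}$. If $r(z)<r'$, then $z$ is a local minimum of $\Phi|_Z$, which contradicts Lemma \ref{lem:touch}(i). Hence $r(z)=r'$.

A causal curve from $z$ to $q$ passes through a point of $\tilde V_{T_\rho}$. This point lies in $J^+(z')$ for some $z'\in\tilde\Omega_\rho$. Then $z'\in Z$, so $0\leq r(z')\leq\rho$, and
\[\Phi(z')-\Phi(z)\leq\Psi(\rho)-\Psi(r')+C_2+2C<0 .\]
This contradicts the choice of $z$.
\end{proof}

Next we produce a MOTS. The ordering \eqref{eq:order} below is the analogue of the Birkhoff property in Aubry--Mather theory.

\begin{prop}\label{prop:mots}
If $b_1(V)>0$, then a finite cover of $V$ contains a connected, non-separating MOTS.
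\end{prop}

\begin{proof}
Let $\hV$ be an infinite cyclic cover with deck group generated by $\tau$. Let $x$ be a smooth function on $\hV$ with $x\circ\tau=x+1$, and let $\alpha=dx$, a closed form on $V$. Fix a compact path-connected set $E$ which meets $\tau E$ and whose translates cover $\hV$. Put $A=\bigcup_{j\leq0}\tau^jE$.

\emph{An ordered wall.} For $i\geq1$ let $\cF_i=J^+(\{-i\}\times A)$. By finite propagation, one component $W_i$ of $\hV_i\setminus\cF_i$ contains all points with large $x$. Put $\cP_i=I^-(W_i)$, so that $\cF_i\cap\cP_i=\emptyset$. Both $\cF_i\cap\hV$ and $\cP_i\cap\hV$ are path-connected, as one sees by projecting causal curves along the $t$-lines.

A point of $\partial W_i$ is joined to $\{-i\}\times A$ by a null geodesic $\eta_i\subset\partial\cF_i$. We have $I^+(\eta_i)\subset\cF_i$ and $I^-(\eta_i)\subset\cP_i$. Replacing $A$ by a translate depending on $i$, we may assume that $\eta_i$ meets $\hV$ in $E$. A subsequence then converges to a null line $\eta$. Let $N$ be the wall of Theorem \ref{thm:galloway} and $S$ its section.

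Since $\tau^{-j}\eta_i\subset\cF_i$ for $j\geq0$, we have $I^+(\tau^{-j}\eta_i)\cap\eta_i=\emptyset$, and the same holds for $\eta$. As $N\subset\overline{I^+(\eta)}\cap\overline{I^-(\eta)}$, it follows that
\begin{equation}\label{eq:order}
I^+(\tau^jN)\cap\tau^lN=\emptyset\quad\text{for }j\leq l .
\end{equation}

\emph{The case that $S$ is compact.} Let $U\subset\hV$ be a thin closed collar of $S$, with boundary components $S^\pm\subset I^\pm(N)\subset I^\pm(\eta)$. Fix $i$ so large that $S^+\subset\cF_i$ and $S^-\subset\cP_i$. Let $c\colon\R\to\hV$ be a curve with $c(s+1)=\tau c(s)$. For large $a$ we have $c(-a)\in\cF_i$, $c(a)\in\cP_i$, and $c(s)\notin U$ for $|s|\geq a$.

Join $c(-a)$ to $U$ within $\cF_i$, stopping at the first point of $U$. This point lies in $S^+$. In the same way join $c(a)$ to $S^-$ within $\cP_i$. Connect the two paths by a path in $U$ which crosses $S$ once, transversally, and use the result to replace $c|_{[-a,a]}$. For large $m$ the new arc $c|_{[-m,m]}$ misses $\tau^{2mj}S$ for all $j\neq0$. In $\hV/\tau^{2m}$ it closes up to a loop which crosses the embedded image of $S$ exactly once. So this image is a non-separating MOTS.

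\emph{The case that $S$ is non-compact.} Then $x$ is unbounded on $S$. By Lemma \ref{lem:walls}(ii) there are $j_i\to+\infty$ or $j_i\to-\infty$ such that $\tau^{j_i}N$ converges to a wall $N'$, whose section $S'$ is non-compact. For every $m\in\Z$ we can find arbitrarily large $i,l$ with $m+j_i\leq j_l$. So \eqref{eq:order} gives $I^+(\tau^mN')\cap N'=\emptyset$ for all $m$.

A generator of $N'$ therefore projects to a null line of $M$, which lies in a wall $\bar N\subset M$. By Lemma \ref{lem:walls}(i), $N'$ is a component of the preimage of $\bar N$. The section $\bar S$ of $\bar N$ is a MOTS and is covered by the non-compact $S'$. Hence $\alpha$ is not exact on $\bar S$. By Proposition \ref{prop:separating}, $\bar S$ does not separate $V$.
\end{proof}

The following is essentially \cite[Thm.~8]{GL25}, see also the comments on it in \cite[Sec.~3]{GLO}. We give a short proof of the form that we need.

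\begin{prop}\label{prop:foliation}
Suppose that $V$ contains a connected, non-separating MOTS. Then there are an infinite cyclic cover $\hM$, with deck group generated by $\tau$, and a submersion $u\colon\hM\to\R$ with $u\circ\tau=u+1$, whose level sets are walls with compact sections and whose gradient is past directed.
\end{prop}

\begin{proof}
Cut $V$ along the MOTS and glue copies of the result in an infinite chain to obtain $\hV$. Let $S_0$ be a lift of the MOTS, and let $\tau S_0$ be the next lift in the direction $\nu$. We call a compact section of a wall a \emph{leaf} if it divides $\hV$ into two non-compact sides. By Lemma \ref{lem:persist}(i), its time reversal and (iii), $S_0$ is a leaf. For the same reason, the foliation of Lemma \ref{lem:local} around any leaf consists of leaves. Every leaf which is $C^1$-close to the given one, with the same co-orientation, belongs to this foliation: it is tangent to the last member that it meets, and Lemma \ref{lem:walls}(i) applies.

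So $S_0$ extends to a maximal smooth foliation by leaves $S_r$, $r\geq0$, which we parametrise by the volume between $S_0$ and $S_r$. Suppose that no $S_r$ meets $\tau S_0$. Then the leaves stay in a compact set, and by Lemma \ref{lem:walls}(ii) they subconverge to a leaf at the end of the parameter interval. The foliation around this leaf extends the given one, a contradiction. Hence there is a first $S_R$ which meets $\tau S_0$. The two have the same normal at a point of contact, so $S_R=\tau S_0$. The translates of these leaves form a smooth foliation of $\hV$. Put $u=-r/R$ on $\hV$ and replace $\tau$ by its inverse.

Let $e_t\colon\hV\to\hV_t$ follow the generators of the walls. It embeds each leaf. A vector transversal to a leaf generates a Jacobi field whose scalar product with the generator is a non-zero constant, so it stays transversal to the wall. Hence $e_t$ is a local diffeomorphism. It descends to a covering $V\to V_t$ which is homotopic to the identity, so it is a diffeomorphism. We extend $u$ constantly along the generators.
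\end{proof}

\section{The form of the metric and proof of Theorem \ref{thm:main}}\label{sec:metric}

Let $\hM$ and $u$ be as in Proposition \ref{prop:foliation}. The relation between foliations by non-expanding horizons and near-horizon geometries was studied by Paw\l owski--Lewandowski--Jezierski \cite{PLJ} and Lewandowski--Szereszewski--Waluk \cite{LSW}, who solved the vacuum equations in the presence of a transversal horizon. Here we have no field equations, and the transversal horizons come from completeness. The function $\Gamma$ and the vector field $\Xi$ below are those which Dunajski--Lucietti \cite{DL} use for extremal horizons.

\subsection*{A second foliation}

Put $L=-\operatorname{grad}u$. This is a complete, future directed, null geodesic field, and $DL$ is symmetric. Since the walls $N_u$ are totally geodesic, there is a one-form $\omega$ on each of them with
\[D_XL=\omega(X)L\quad\text{for }X\in TN_u,\qquad\omega(L)=0 .\]

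\begin{lemma}\label{lem:rotation}
We have $\Ric(L,X)=0$ for all $X\in TN_u$. The induced metric and $\omega$ descend to the space of generators of $N_u$.
\end{lemma}

\begin{proof}
The statement on the metric is $\chi=0$. For $X,Y\in TN_u$ we have
\[D_XD_YL-D_YD_XL-D_{[X,Y]}L=d\omega(X,Y)L .\]
The endomorphism whose trace is $\Ric(L,X)$ takes values in $L^\perp=TN_u$, so its trace can be computed on $TN_u$. This gives $\Ric(L,X)=d\omega(L,X)$, and in particular $\Ric(L,L)=0$. By the NEC, $L$ is then a minimum of $\Ric$ on the null cone, whose tangent space at $L$ is $L^\perp$. Hence $d\omega(L,X)=\Ric(L,X)=0$. Together with $\omega(L)=0$ this shows that $\omega$ descends.
\end{proof}

Write $\hV=\R\times S$ with first coordinate $u$, and let $s$ be the flow parameter of $L$ from $\hV$. Then $\hM=\R^2\times S$ with coordinates $(u,s,y)$, where $\partial_s=L$ and $\ip{\partial_u}{L}=-1$. Each $N_u$ gives a metric $h_u$ and a one-form $\omega$ on $S$. For a cross-section $\{s=\sigma(y)\}$ of $N_u$, let $\uL$ be the null normal with $\ip{L}{\uL}=-1$, and let $\uchi[\sigma]$ be the corresponding second fundamental form.

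\begin{lemma}\label{lem:fibres}
There are $\tau$-invariant smooth functions $v$ and $\Gamma>0$ on $\hM$ with the following properties.
\begin{enumerate}[(i)]
\item $L\Gamma=0$, $Lv=1/\Gamma$, and $s-v\Gamma$ is bounded.
\item The fibres of $(u,v)\colon\hM\to\R^2$ are exactly the cross-sections with $\uchi=0$. Each lies in a wall tangent to $\uL$.
\item On each fibre, $\int\Gamma=1$ and $\Xi=\nabla\Gamma+2\Gamma\omega^\sharp$ is a Killing field.
\end{enumerate}
\end{lemma}

\begin{proof}
The one-form $W=\ip{\partial_u}{\partial_i}dy^i$ satisfies $\partial_sW_i=2\ip{D_{\partial_i}L}{\partial_u}=-2\omega_i$. Hence $W=W_0-2s\omega$, where $W_0$ is independent of $s$. Along a cross-section we can write $\partial_u=\uL+aL+Y$, where $Y$ is tangent and $Y^\flat=W_0-2\sigma\omega-d\sigma$. The flow of $\partial_u$ moves it through cross-sections with metrics $h_u$. Thus $\frac12\partial_uh_u=\uchi[\sigma]+\sym\nabla Y^\flat$, and
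\begin{equation}\label{eq:linear}
\uchi[\sigma]=\uchi[0]+\sym\nabla(d\sigma+2\sigma\omega).
\end{equation}
The trace of the last term is $P\sigma=\dv(\nabla\sigma+2\sigma\omega^\sharp)$. The adjoint of $P$ has no term of order zero, so its kernel consists of the constants and $0$ is the principal eigenvalue. Hence the range of $P$ consists of the functions of mean zero, and its kernel is spanned by a function $\Gamma>0$, which we normalise by $\int\Gamma=1$. There is a unique $\sigma_0$ of mean zero for which $\tr\uchi[\sigma_0]$ is constant. Both functions depend smoothly on $u$. Define $v$ by $s=\sigma_0+v\Gamma$. By uniqueness $\Gamma$, $\sigma_0$ and $v$ are $\tau$-invariant, and (i) follows. The fibres are exactly the cross-sections on which $\tr\uchi$ is constant.

Let $\Sigma\subset N_{u_0}$ be a fibre. It is acausal, because it meets each generator of the achronal set $N_{u_0}$ once. By \cite[Thm.~1.1]{BS06}, a compact acausal spacelike submanifold lies in a spacelike Cauchy hypersurface. Let $V'$ be one that contains $\Sigma$. It meets every generator of every $N_u$ once. So $\Sigma$ divides it into the non-compact sides $\{u\leq u_0\}$ and $\{u\geq u_0\}$. We apply Lemma \ref{lem:persist} in $V'$, with $\ell$ parallel to $\uL$. As $\tr\uchi$ does not change sign, $\Sigma$ lies in a wall tangent to $\uL$, and $\uchi=0$. This proves (ii). Since $\uchi[\sigma_0+v\Gamma]=0$ for all $v$, equation \eqref{eq:linear} gives (iii).
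\end{proof}

We regard $\Xi$ as a vector field on $\hM$ tangent to the fibres, and $\uL$ as the null normal field of the fibres.

\begin{prop}\label{prop:form}
There is a diffeomorphism $\hM\cong\R^2\times S$, with first component $(u,v)$, in which
\begin{equation}\label{eq:form}
g=\Gamma g_B+h_{ij}(dy^i-\Xi^iv\,du)(dy^j-\Xi^jv\,du),\qquad g_B=-2\,du\,dv+2F(u,v)\,du^2 .
\end{equation}
Here $h$, $\Gamma$ and $\Xi$ are independent of $u$ and $v$, the field $\Xi$ is Killing with $\Xi\Gamma=0$, and $F$ is $1$-periodic in $u$.
\end{prop}

\begin{proof}
The wall through a fibre in the direction $\uL$ cuts each nearby $N_u$ in a cross-section with $\uchi=0$, hence in a fibre. As $\uL u=1$, it follows that $\uL v$ is a function $F(u,v)$. It is periodic in $u$ by $\tau$-invariance. The lifts of $\partial_v$ and $\partial_u$ which are normal to the fibres are
\[X_v=\Gamma L,\qquad X_u=\uL-FX_v ,\]
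and on their span the metric is $\Gamma g_B$. By Lemma \ref{lem:rotation}, the flow of $X_v$ preserves the fibre metric, $\Gamma$ and $\Xi$. We show the same for $\uL$.

Locally in $\R^2$, choose a function $w(u,v)$ with $w_v>0$ which is constant along the solutions of $v'=F$. Its level sets in $\hM$ are parts of walls, and
$L'=-\operatorname{grad}w=(w_v/\Gamma)\uL$. Let $\omega'$ be the one-form associated with $L'$. The proof of Lemma \ref{lem:rotation} applies to $w$, so the flow of $\uL$ preserves the fibre metric and $\omega'$. Differentiating $\ip{L}{L'}=-w_v/\Gamma$ along a fibre gives $\omega+\omega'=-d\log\Gamma$ there. Therefore
\[\nabla\Gamma+2\Gamma\omega'^\sharp=-\Xi ,\]
which is divergence free. So $\Gamma$ is the normalised element of the kernel of the operator $P$ formed with $\omega'$. By uniqueness it is preserved by the flow of $\uL$, and then so is $\Xi$.

For $e$ tangent to a fibre, the symmetry of $DL$ and $DL'$ gives
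\[\ip{D_{\uL}L}{e}=-\omega(e),\qquad\ip{D_L\uL}{e}=-\omega'(e).\]
The bracket $[X_v,X_u]$ is tangent to the fibres, so it equals $\Gamma(\omega-\omega')^\sharp=\Xi$. In particular $\Xi\Gamma=0$. The fields $X_v$ and $X_u-v\Xi$ commute and preserve the fibre metric, $\Gamma$ and $\Xi$. They are complete because $(u,v)$ is proper. Their flows define the required diffeomorphism.
\end{proof}

\subsection*{The Lorentzian factor}

Let $B=(\R^2,g_B)$. Its Gauss curvature is $\kappa=F_{vv}$, with the sign for which de Sitter space has $\kappa>0$.

\begin{lemma}\label{lem:surface}
If $\kappa\leq0$ everywhere, then $B$ is isometric to $\R^{1,1}$.
\end{lemma}

\begin{proof}
The maximal solutions of $v'=F(u,v)$ are the projections of the integral curves of $\uL$. These are inextendible causal curves, so $t\to\infty$ along them in the forward direction. As $t$ is bounded above on each set $\{s\leq C\}$, Lemma \ref{lem:fibres}(i) shows that $v\to\infty$. Since $F$ is concave in $v$ and periodic in $u$, we have $F\leq C(1+v)$ for $v\geq0$. So all solutions exist for all later values of $u$.

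Let $v(u;v_0)$ be the solution with $v(0;v_0)=v_0$, and put $\cR(v_0)=v(1;v_0)$. The map $\cR\colon\R\to\R$ is increasing. It is concave, because
\begin{equation}\label{eq:return}
\log\cR'(v_0)=\int_0^1F_v\big(u,v(u;v_0)\big)\,du
\end{equation}
is non-increasing. All its orbits tend to $\infty$, so $\cR(v_0)-v_0$ is a positive concave function on $\R$, hence constant. Differentiating \eqref{eq:return} shows that $F_{vv}=0$ along these solutions. They fill $[0,1]\times\R$, since every solution extends to $u=1$ and $\cR$ is onto.

Thus $F=a(u)v+b(u)$, and $\int_0^1a=0$ by \eqref{eq:return}. The function $E=\exp\int_0^ua$ is positive and periodic. So $u^*=\int_0^uE$ and $v^*=v/E-\int_0^ub/E$ are global coordinates onto $\R^2$, and $g_B=-2\,du^*dv^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to a finite cover changes neither the hypotheses nor the conclusions. By Propositions \ref{prop:mots}, \ref{prop:foliation} and \ref{prop:form} we may therefore assume that an infinite cyclic cover $\hM$ has the form \eqref{eq:form}. Put $f=\sqrt\Gamma$.

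Let $e$ be a unit vector tangent to a fibre and $T$ a unit timelike vector normal to it. Lemma \ref{lem:rotation}, for $L$ and $L'$, gives $\Ric(T,e)=0$. A direct computation from \eqref{eq:form} gives
\begin{equation}\label{eq:ricci}
\begin{aligned}
\Ric(e,e)&=\Ric_h(e,e)-2f^{-1}\nabla^2f(e,e)-\tfrac12f^{-4}h(\Xi,e)^2,\\
\Ric(T,T)&=-f^{-2}\kappa+f^{-1}\Delta f+f^{-2}|\nabla f|^2-\tfrac12f^{-4}|\Xi|^2 .
\end{aligned}
\end{equation}
For $\Xi=0$ these are the warped product formulae, and for constant $\kappa$ they are the formulae for a near-horizon geometry, cf.\ \cite{DL}. The NEC for $T+e$ implies, for all $(u,v)$,
\begin{equation}\label{eq:Q}
Q:=\Ric_h-2f^{-1}\nabla^2f+\big(f^{-1}\Delta f+f^{-2}|\nabla f|^2\big)h\ \geq\ \big(f^{-2}\kappa(u,v)+\tfrac12f^{-4}|\Xi|^2\big)h .
\end{equation}
The tensor $Q$ does not depend on $(u,v)$. By Lemma \ref{lem:surface}, $\kappa\geq0$ at some point. Hence $Q\geq0$.

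Put $h_*=f^{-2}h$ and $\varphi=-n\log f$. The formulae for a conformal change give
\[Q=\Ric_{h_*}+\nabla^2_{h_*}\varphi+\tfrac1n\,d\varphi\otimes d\varphi .\]
So $(S,h_*,\varphi)$ satisfies the curvature-dimension condition $CD(0,0)$. Wylie \cite[Cor.~1.3 and Sec.~4]{Wyl} proved that a complete manifold with this condition, and with $\varphi$ bounded above, is a Riemannian product $\R^j\times K$, where $K$ contains no line and $\varphi$ is a function on $K$. (In dimension one this says that a bounded convex function is constant.) We apply this to the universal cover of $S$. As the deck group acts cocompactly, $K$ is compact and $\pi_1(S)$ contains $\Z^j$ with finite index, by the argument of \cite{CG}.

If $j=0$, then $\pi_1(\hM)=\pi_1(S)$ is finite and $k=1$. Lifting \eqref{eq:form} gives \eqref{eq:twisted} with $\vartheta=-v\,du$.

Let $j\geq1$. At every point of $S$, the tensor $Q$ vanishes in the directions of $\R^j$. So \eqref{eq:Q} gives $\kappa\leq-\frac12f^{-2}|\Xi|^2$ everywhere. By Lemma \ref{lem:surface}, $B=\R^{1,1}$ and $\Xi=0$. The universal cover of $M$ thus carries the metric
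\[f^2\big(g_B+g_{\R^j}\big)+f^2h_*|_K ,\]
which is the metric in (i) with $k=j+1$. Finally, $\tau$ preserves the fibres and their normal spaces, so it acts on $\R^2\times S$ as a product map whose second factor is an isometry of $S$. The isometry group of $S$ is compact, so a power of this isometry is isotopic to the identity. Hence $\pi_1(S)\times\Z$ has finite index in $\pi_1(M)$.

If $V$ is aspherical, then the closed manifold $K$ is contractible and hence a point. So $k=n+1\geq2$ and $M$ is flat.
\end{proof}

\section{Four dimensions and proof of Theorem \ref{thm:four}}

\begin{proof}[Proof of Theorem \ref{thm:four}]
If $\pi_1(V)$ is finite, then (i) holds by the Poincar\'e conjecture, proved by Perelman. By geometrisation and Agol's theorem \cite{Ago}, every closed three-manifold with infinite fundamental group has a finite cover with positive first Betti number, see \cite{AFW}. So otherwise Theorem \ref{thm:main} applies. By Proposition \ref{prop:foliation}, a finite cover of $V$ fibres over the circle with fibre $S$.

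If $k\geq2$, then $K$ is compact, simply connected and of dimension at most one. So it is a point, and the universal cover of $M$ is Minkowski space. The surface $S$ is flat and the monodromy has finite order up to isotopy, so $V$ is finitely covered by $T^3$. If $k=1$, then $K$ is a two-sphere which covers $S$, and $V$ is finitely covered by $S^1\times S^2$.

Suppose that $k=1$ and $\Ric=\Lambda g$. The second line of \eqref{eq:ricci} reads
\[\kappa=\Lambda f^2+\tfrac12\Delta f^2-\tfrac12f^{-2}|\Xi|^2 .\]
The left hand side is a function on $B$ and the right hand side a function on $S$, so $\kappa$ is constant. It is non-negative by Lemma \ref{lem:surface}. If $\Lambda\leq0$, integration over $S$ gives $\kappa=\Lambda=0$ and $\Xi=0$, and then $f$ is constant. The first line of \eqref{eq:ricci} now says that $h$ is flat, which is impossible on a sphere. Hence $\Lambda>0$.
\end{proof}

\end{document}
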